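\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Maximal ratchet current at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{louis}, the current of the two-ring ratchet of \cite{mno} is shown to approach $1/2-1/\sqrt5$ when the energies are increasing, the temperature is sent to zero, and then the number of states is sent to infinity. We prove that this number is the least upper bound of the current over all temperatures, all sizes and all energy landscapes. We find the corresponding sharp bound for every coupling between the rings, and we give a low temperature formula for the current with an error uniform in the number of states.
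\end{abstract}

\section{Introduction}
In this note, we determine how large the stationary current of a discrete flashing ratchet can be. The model is the continuous time Parrondo game studied by Maes, Neto\v{c}n\'y and O'Kelly de Galway \cite[section 3]{mno}. This section contains the definitions, the known result and our two theorems. In section 2 we calculate the current at low temperature, uniformly in the size of the system. In section 3 we prove our main result, a sharp bound which holds at every temperature.

Let $N\geqslant3$. The states are the pairs $(i,n)$ with $i\in\mathbb Z/N\mathbb Z$, where $n=0$ stands for the outer ring and $n=1$ for the inner ring. Given real energies $E_1,\ldots,E_N$, an inverse temperature $\beta\geqslant0$ and a coupling $a>0$, the non-zero transition rates are
\[
\lambda((i,0),(i\pm1,0))=e^{\beta(E_i-E_{i\pm1})/2},\qquad
\lambda((i,1),(i\pm1,1))=1,\qquad
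\lambda((i,n),(i,1-n))=a.
\]
The process is irreducible, so it has a unique stationary distribution $\rho$, which is positive. With $j(x,y)=\lambda(x,y)\rho(x)-\lambda(y,x)\rho(y)$, the ratchet current is
\[
J_R=j((i+1,0),(i,0))+j((i+1,1),(i,1)).
\]
By stationarity it does not depend on $i$. Let $q\in(0,1)$ be the solution of $q+q^{-1}=a+2$, and put
\begin{equation}\label{J}
J_\infty=\frac{q(1-q)^2}{2(1+q)}=\frac a4\bigg(a+1-(a+3)\sqrt{\frac a{a+4}}\bigg),\qquad
J_N=J_\infty\,\frac{1-q^{N-3}}{1-q^N}.
\end{equation}
For $a=1$ we have $q=(3-\sqrt5)/2$ and $J_\infty=1/2-1/\sqrt5$.

For $a=1$ and increasing energies, the zero temperature current is expressed in \cite{mno} through numbers of spanning trees, and is shown to be positive for $N\geqslant4$. Louis \cite{louis} evaluated it in closed form; see also \cite[Proposition IV.1]{maes}. After cancelling a common factor in her formula, the result reads as follows.

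\begin{theorem*}[\cite{louis}]
Let $a=1$, and fix $N$ and $E_1<\cdots<E_N$. There is $\epsilon>0$ such that $J_R=J_N+O(e^{-\beta\epsilon})$ as $\beta\to\infty$. In particular,
\[
\lim_{N\to\infty}\lim_{\beta\to\infty}J_R=\frac12-\frac1{\sqrt5}.
\]
\end{theorem*}

Here the error term depends on $N$ and on the energies in an unspecified way. Our first theorem makes it explicit and allows any coupling. It also shows that an additional factor is needed when $N$ grows with $\beta$.

\begin{theorem}\label{low}
Let $N\geqslant3$, $a>0$, $\beta>0$ and $E_1<\cdots<E_N$. Put
\[
\eta_i=e^{-\beta(E_{i+1}-E_i)/2}\quad(1\leqslant i\leqslant N-1),\qquad
\eta=\max_i\eta_i,\qquad T=\sum_{i=1}^{N-1}\eta_i.
\]
Then
\[
J_R=\frac{J_N+\varepsilon}{1+2J_NT}\qquad\text{with}\quad|\varepsilon|\leqslant7\eta.
\]
\end{theorem}

In the second theorem there is no assumption on the temperature or on the order of the energies.

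\begin{theorem}\label{main}
For all $N\geqslant3$, $a>0$, $\beta\geqslant0$ and $E_1,\ldots,E_N\in\mathbb R$,
\begin{equation}\label{bound}
|J_R|<J_\infty\bigg(1-\frac{q^{N-2}(1-q)}{1-q^N}\bigg).
\end{equation}
For each $a>0$, the supremum of $|J_R|$ over $N$, $\beta$ and the energies equals $J_\infty$ and is not attained. In particular, for $a=1$ we always have
\[
|J_R|<\frac12-\frac1{\sqrt5},
\]
and this constant is the best possible.
\end{theorem}

The current has been optimised over the shape of the potential or of the driving in other ratchets, for instance by Berger, Schmiedl and Seifert \cite{bss} for temperature ratchets and by Lade \cite{lade} for adiabatic rocking ratchets. In \cite{bss} the optimal current diverges as the temperature profile becomes piecewise constant. For the present model we know of no earlier sharp bound over all landscapes.

Our proofs do not use spanning trees or the theorem of \cite{louis}. They start from two standard devices for walks on a ring. One is to sum the currents against the resistances of the edges, as in \cite{derrida}. The other is to write a current as a mobility times the hyperbolic sine of a force, which lets one parametrise a ring by its stationary distribution and its current; see \cite[section 3.5]{kjz}. The main new ingredient is the cyclic inequality proved in section 3.

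\section{Calculation of the ratchet current}
We write
\[
p=1-q,\qquad A=\frac{p^2}{1+q},\qquad u_i=2\rho(i,0),\qquad v_i=2\rho(i,1),
\]
so that $Aq=2J_\infty$. The stationary equation at $(i,1)$ is
\[
(a+2)v_i-v_{i-1}-v_{i+1}=au_i.
\]
Summing over $i$ gives $\sum_iu_i=\sum_iv_i=1$. The matrix on the left is strictly diagonally dominant, so $v$ is determined by $u$. Using $a=p^2/q$, one checks that
\[
v_i=\frac{p}{1+q}\sum_{m\in\mathbb Z}q^{|m|}u_{i+m}.
\]
Hence $w_i=v_{i+1}-v_i$ equals $A\sum_{m\geqslant0}q^m(u_{i+1+m}-u_{i-m})$. Since $u$ is $N$-periodic, this becomes
\begin{equation}\label{w}
w_i=\sum_{m=0}^{N-1}\kappa_mu_{i+1+m},\qquad
\kappa_m=A\,\frac{q^m-q^{N-1-m}}{1-q^N}.
\end{equation}
The coefficients $\kappa_m$ are strictly decreasing in $m$, and satisfy
\[
\kappa_{N-1-m}=-\kappa_m,\qquad\kappa_0<A<1,\qquad\kappa_1=2J_N,\qquad
\sum_m|\kappa_m|\leqslant\frac{2A}p<2.
\]
It follows that
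\begin{equation}\label{wsize}
|w_i|\leqslant\kappa_0<1,\qquad\sum_i|w_i|\leqslant2.
\end{equation}
With $x_i=e^{\beta(E_{i+1}-E_i)/2}$, the definition of the current reads
\begin{equation}\label{flux}
2J_R-w_i=x_iu_{i+1}-x_i^{-1}u_i\qquad\text{for all }i.
\end{equation}
Multiplied by $R_i=e^{\beta(E_i+E_{i+1})/2}$, the right-hand side becomes $e^{\beta E_{i+1}}u_{i+1}-e^{\beta E_i}u_i$, whose sum over the ring is zero. Thus
\begin{equation}\label{mean}
2J_R=\frac{\sum_iR_iw_i}{\sum_iR_i},
\end{equation}
and in particular $|2J_R|\leqslant\kappa_0<1$. So far the energies are arbitrary.

\begin{proof}[Proof of Theorem \ref{low}]
For $1\leqslant i\leqslant N-1$ we have $x_i^{-1}=\eta_i<1$, and \eqref{flux} gives
\begin{equation}\label{rec}
u_{i+1}=\eta_i(2J_R-w_i)+\eta_i^2u_i.
\end{equation}
Therefore $u_2,\ldots,u_N\leqslant3\eta$. Summing \eqref{rec} over $1\leqslant i\leqslant N-1$ and using \eqref{wsize}, we also get
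\begin{equation}\label{e1}
|1-u_1-2J_RT|\leqslant2\eta+\eta^2\leqslant3\eta.
\end{equation}
Next, $R_i=\eta_i\eta_{i+1}R_{i+1}$ for $1\leqslant i\leqslant N-2$, and $R_N=\eta_1\cdots\eta_{N-2}R_{N-1}$. Hence
\[
\sum_{i\neq N-1}R_i\leqslant(\eta^2+\eta)\sum_iR_i\leqslant2\eta\sum_iR_i,
\]
and \eqref{wsize} and \eqref{mean} yield
\begin{equation}\label{e2}
|2J_R-w_{N-1}|\leqslant4\eta.
\end{equation}
In the expression \eqref{w} for $w_{N-1}$, the coefficient of $u_1$ is $\kappa_1=2J_N$, and all the other $u_i$ are at most $3\eta$. So
\begin{equation}\label{e3}
|w_{N-1}-2J_Nu_1|\leqslant6\eta.
\end{equation}
Since $0\leqslant2J_N<1$, the estimates \eqref{e1}, \eqref{e2} and \eqref{e3} give
\[
|2J_R-2J_N(1-2J_RT)|\leqslant13\eta.
\]
Dividing by $2$ proves the theorem.
\end{proof}

For fixed $N$ and fixed energies, $\eta$ and $T$ are exponentially small in $\beta$, so the theorem of \cite{louis} extends to every $a>0$. If instead $a$ is fixed, $N\to\infty$ and $\eta\to0$ in any manner, then
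\[
J_R=\frac{1+o(1)}{J_\infty^{-1}+2T}.
\]
In this regime the current tends to $J_\infty$ if and only if $T\to0$. The quantity $T$ is the sum of the mean waiting times of the downhill jumps from $(N,0)$ to $(1,0)$.

As an example, take equally spaced energies $E_i=(i-1)/(N-1)$. It is observed in \cite{mno} that their expansion then requires $\beta\gg N$. Theorem \ref{low} shows that saturation of the current requires more. Write $\beta=2(N-1)(\log N+c_N)$, so that $T=(1-1/N)e^{-c_N}$. If $c_N\to-\infty$, then $J_R\to0$. If $c_N\to c\in(-\infty,+\infty]$, then $\eta\to0$, and for $a=1$ we obtain
\[
\lim_{N\to\infty}J_R=\frac1{10+4\sqrt5+2e^{-c}}.
\]
The value $1/2-1/\sqrt5=1/(10+4\sqrt5)$ corresponds to $c=+\infty$.

\section{Calculation of the maximal current}
The energies are now arbitrary. Formula \eqref{mean} gives only $|J_R|\leqslant\kappa_0/2$, a bound which tends to $J_\infty/q$ as $N\to\infty$. To obtain the sharp constant we eliminate the energies. The right-hand side of \eqref{flux} equals $2\sqrt{u_iu_{i+1}}\sinh\theta_i$, where
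\[
\theta_i=\tfrac\beta2(E_{i+1}-E_i)+\tfrac12(\log u_{i+1}-\log u_i).
\]
The $\theta_i$ sum to zero around the ring, so that
\begin{equation}\label{key}
\sum_i\arsinh\frac{2J_R-w_i}{2\sqrt{u_iu_{i+1}}}=0.
\end{equation}
We will show that this sum is positive, whatever the positive probability vector $u$, when $2J_R$ is replaced by $Aq-\delta$, where
\[
\delta=A-\kappa_0=A\,\frac{q^{N-1}p}{1-q^N}.
\]
Define
\[
b_m=Aq-\delta-\kappa_m,\qquad\alpha=p^2,\qquad\gamma=Ap,\qquad
\sigma=\frac{A^2(1-\alpha)}{4(1+\alpha)}=\frac{A^2q(1+p)}{4(1+p^2)}.
\]
We have $\gamma<A<\alpha<p$, $\gamma^2=A^2\alpha$ and $\alpha-\gamma=2Aq$. Also $\sigma<A^2q/3$, because $4p^2-3p+1>0$.

\begin{lemma}\label{coef}
We have $b_0=-\gamma$, $b_{N-1}=\alpha-2\delta>\gamma$ and $2\delta<b_1<\cdots<b_{N-1}$. If $N=3$, then $b_1-2\delta>\sigma$. If $N\geqslant4$ and $d=\lfloor N/2\rfloor$, then
\[
b_2-2\delta>\sigma,\qquad b_d\geqslant\tfrac34Aq,\qquad b_{N-d}-2\delta\geqslant\frac{Aq}{1+q}.
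\]
\end{lemma}

\begin{proof}
The values of $b_0$ and $b_{N-1}$ follow from $\kappa_0=-\kappa_{N-1}=A-\delta$, and the $b_m$ increase because the $\kappa_m$ decrease. Since
\[
\frac\delta{Aq}=\frac{q^{N-2}}{1+q+\cdots+q^{N-1}}<1,
\]
we have $b_{N-1}-\gamma=2(Aq-\delta)>0$. Moreover,
\[
b_1-2\delta=A\,\frac{q^{N-2}(1-3q+3q^2-q^3)}{1-q^N}=A\,\frac{q^{N-2}p^3}{1-q^N}>0.
\]
For $N=3$ this equals $Aqp^2/(1+q+q^2)>A^2q/3>\sigma$.

Let $N\geqslant4$. Then
\[
b_2-2\delta>b_2-b_1=Ap\,\frac{q+q^{N-3}}{1-q^N}>Apq>\sigma,
\]
and
\[
\frac\delta{Aq}\leqslant\frac{q^2}{(1+q)(1+q^2)}\leqslant\frac q{2(1+q)}\leqslant\frac14.
\]
As $d\geqslant(N-1)/2$, we have $\kappa_d\leqslant0$, whence $b_d\geqslant Aq-\delta\geqslant\frac34Aq$. As $N-d\geqslant d$, we have
\[
-\kappa_{N-d}=A\,\frac{q^{d-1}-q^{N-d}}{1-q^N}\geqslant A\,\frac{q^{d-1}p}{1-q^N}\geqslant\delta.
\]
Thus $b_{N-d}-2\delta\geqslant Aq-2\delta\geqslant Aq/(1+q)$.
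\end{proof}

We will compare each term of the sum with an increment of the function $F$ below. These increments cancel around the ring. For $s,t\in(0,1]$ let
\[
F(s)=\arsinh\frac{\gamma(1-s)}{2\sqrt s},\qquad
H(s)=\frac{\gamma e^{-F(s)}}{\sqrt s},\qquad
P(s,t)=\sqrt{st}\,e^{F(t)-F(s)}=\frac{sH(s)}{H(t)}.
\]

\begin{lemma}\label{pot}
We have $H(1)=\gamma$, and for all $s,t\in(0,1]$:
\begin{enumerate}
\item[(i)] $\gamma\leqslant H(s)<1$;
\item[(ii)] $P(s,t)+P(t,s)\leqslant s+t$;
\item[(iii)] $P(s,t)-P(t,s)=s(1-t)H(s)-t(1-s)H(t)\leqslant sH(s)-\gamma t$;
\item[(iv)] $s(H(s)-\alpha)\leqslant\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=e^{-2\tau}$ we have $F(s)=f(\tau)$, where $f(\tau)=\arsinh(\gamma\sinh\tau)$. Since $0<\gamma<1$, this function satisfies $f(0)=0$ and $0\leqslant f'\leqslant1$. Hence $H(1)=\gamma$ and $H(s)=\gamma e^{\tau-f(\tau)}\geqslant\gamma$. In terms of $H=H(s)$, the equation $2\sinh F(s)=\gamma(1-s)/\sqrt s$ reads
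\begin{equation}\label{quad}
\gamma^2(1-H)=sH(H-\gamma^2).
\end{equation}
The right-hand side is positive, so $H<1$. This proves (i).

The bound on $f'$ gives $|F(t)-F(s)|\leqslant\frac12|\log(s/t)|$. Therefore
\[
P(s,t)+P(t,s)=2\sqrt{st}\cosh(F(t)-F(s))\leqslant s+t,
\]
which is (ii).

The equality in (iii) is the identity $\sinh(y-x)=e^{-x}\sinh y-e^{-y}\sinh x$ at $x=F(s)$ and $y=F(t)$, multiplied by $2\sqrt{st}$. The inequality amounts to $sH(s)+(1-s)H(t)\geqslant\gamma$, which follows from (i).

For (iv) we may assume $H>\alpha$. Then $H-\gamma^2=H-A^2\alpha\geqslant H(1-\alpha^2)$, and \eqref{quad} gives
\[
s(H-\alpha)\leqslant\frac{A^2\alpha(1-H)(H-\alpha)}{H^2(1-\alpha^2)}
=\frac{A^2}{1-\alpha^2}\Big(\frac\alpha H-\alpha\Big)\Big(1-\frac\alpha H\Big)
\leqslant\frac{A^2(1-\alpha)^2}{4(1-\alpha^2)}=\sigma.\qedhere
\]
\end{proof}

\begin{proposition*}
Let $(u_i)_{i\in\mathbb Z/N\mathbb Z}$ be any positive numbers, and let $h_i=\sum_{m=0}^{N-1}b_mu_{i+1+m}$. Then
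\[
\sum_i\arsinh\frac{h_i}{2\sqrt{u_iu_{i+1}}}>0.
\]
\end{proposition*}

\begin{proof}
The sum is invariant under scaling and under rotation of $u$. We may therefore assume $u_0=\max_iu_i=1$, and we take the indices in $\{0,\ldots,N-1\}$. Put $P_i=P(u_i,u_{i+1})$ and $Q_i=P(u_{i+1},u_i)$, and let $g_i$ be the unique real number such that
\begin{equation}\label{g}
h_i=P_ie^{g_i}-Q_ie^{-g_i}.
\end{equation}
The $i$-th term of the sum is then $g_i+F(u_{i+1})-F(u_i)$, so we have to show that $\sum_ig_i>0$. The right-hand side of \eqref{g} increases with $g_i$. Hence $g_i$ has the sign of
\[
\Delta_i=h_i-(P_i-Q_i).
\]

\medskip\noindent
\emph{Step 1: all the $g_i$ are positive, except possibly $g_{N-2}$.}
By Lemma \ref{coef}, $h_i\geqslant b_{N-1}u_i-\gamma u_{i+1}$. By Lemma \ref{pot}(iii), $P_i-Q_i=\gamma(u_i-u_{i+1})$ when $u_i$ or $u_{i+1}$ equals $1$. So for $i=0$ and $i=N-1$,
\[
\Delta_i\geqslant(b_{N-1}-\gamma)u_i>0.
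\]
For $1\leqslant i\leqslant N-2$ we write
\begin{equation}\label{S}
h_i=\alpha u_i-\gamma u_{i+1}+S_i,\qquad
S_i=\sum_{m=1}^{N-2}b_mu_{i+1+m}-2\delta u_i.
\end{equation}
The term $m=N-1-i$ contains $u_0=1$, so $S_i\geqslant b_{N-1-i}-2\delta>0$. Lemma \ref{pot}(iii) and (iv) now give
\begin{equation}\label{Delta}
\Delta_i\geqslant S_i-u_i(H(u_i)-\alpha)\geqslant b_{N-1-i}-2\delta-\sigma.
\end{equation}
By Lemma \ref{coef}, this is positive for $i\leqslant N-3$, and also for $i=N-2$ when $N=3$.

It remains to treat the case $N\geqslant4$ and $g_{N-2}<0$. We show that $g_{N-2}$ is compensated by $g_{d-1}$, where $d=\lfloor N/2\rfloor$. Note that $1\leqslant d-1\leqslant N-3$.

\medskip\noindent
\emph{Step 2: a lower bound for $g_{N-2}$.}
Write
\[
s=u_{N-2},\qquad t=u_{N-1},\qquad H=H(s),\qquad S=S_{N-2},\qquad Y=\alpha s+S,
\]
so that $h_{N-2}=Y-\gamma t$. Since $S>0$ and $\Delta_{N-2}<0$, Lemma \ref{pot}(iii) gives $\alpha s<Y<sH$. Let $r=Y/(sH)\in(0,1)$. We have $Q_{N-2}=tH(t)/H\geqslant\gamma t$ by Lemma \ref{pot}(i), and hence
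\begin{align*}
rP_{N-2}-r^{-1}Q_{N-2}&=r(P_{N-2}-Q_{N-2})-(r^{-1}-r)Q_{N-2}\\
&\leqslant r(sH-\gamma t)-(r^{-1}-r)\gamma t=Y-r^{-1}\gamma t\leqslant h_{N-2}.
\end{align*}
Comparing with \eqref{g}, we find $e^{g_{N-2}}\geqslant r$. In other words, the number $L=e^{-g_{N-2}}-1>0$ satisfies $L\leqslant(sH-Y)/Y$. From $Y>\alpha s$ and Lemma \ref{pot}(iv) we get
\begin{equation}\label{L1}
sL\leqslant\frac{s(H-\alpha)}\alpha\leqslant\frac\sigma\alpha.
\end{equation}
By the inequality of arithmetic and geometric means, and since $p<\sqrt H<1$,
\begin{align}
SL&\leqslant\frac{(Y-\alpha s)(sH-Y)}Y=s(H+\alpha)-Y-\frac{\alpha Hs^2}Y\notag\\
&\leqslant s(\sqrt H-p)^2=s(H-\alpha)\,\frac{\sqrt H-p}{\sqrt H+p}\leqslant\frac{\sigma q}{1+p}.\label{L2}
\end{align}

\medskip\noindent
\emph{Step 3: comparison with $g_{d-1}$.}
Since $b_1u_0>2\delta s$, formula \eqref{S} gives $S\geqslant\sum_{m=2}^{N-2}b_mu_{m-1}$. If $N\geqslant5$, then $d+1\leqslant N-2$, and so $S\geqslant b_d(u_{d-1}+u_d)$. If $N=4$, then $S\geqslant b_du_{d-1}$ and $u_d=s$. In both cases Lemma \ref{coef} yields
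\[
u_{d-1}+u_d\leqslant s+\frac{4S}{3Aq}.
\]
We combine this with \eqref{L1} and \eqref{L2} and insert the value of $\sigma$. Using $A/\alpha=1/(1+q)$ and $1+q=2-p$, we obtain
\begin{align*}
(u_{d-1}+u_d)L+\sigma
&\leqslant\sigma\,\frac{1+\alpha}\alpha+\frac{4\sigma}{3A(1+p)}
=\frac{Aq(1+p)}{4(1+q)}+\frac{Aq}{3(1+p^2)}\\
&\leqslant\frac{Aq}{1+q}\bigg(\frac{1+p}4+\frac{2-p}3\bigg)
=\frac{Aq}{1+q}\cdot\frac{11-p}{12}<\frac{Aq}{1+q}.
\end{align*}
On the other hand, $\Delta_{d-1}\geqslant Aq/(1+q)-\sigma$ by \eqref{Delta} and Lemma \ref{coef}. Therefore, by \eqref{g} and Lemma \ref{pot}(ii),
\[
(u_{d-1}+u_d)L<\Delta_{d-1}=P_{d-1}(e^{g_{d-1}}-1)+Q_{d-1}(1-e^{-g_{d-1}})
\leqslant(u_{d-1}+u_d)(e^{g_{d-1}}-1).
\]
This says that $g_{d-1}+g_{N-2}>0$. All the other $g_i$ are positive by Step 1, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the proposition to $u_i=2\rho(i,0)$. Since $\sum_iu_i=1$, formula \eqref{w} gives $h_i=Aq-\delta-w_i$. As $\arsinh$ is increasing, comparison with \eqref{key} shows that $2J_R<Aq-\delta$. Replacing $E_i$ by $E_{-i}$ reflects the rings and changes the sign of $J_R$. Thus $|J_R|<(Aq-\delta)/2$, which is \eqref{bound}.

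For $E_i=i$, $1\leqslant i\leqslant N$, Theorem \ref{low} gives $J_R\to J_N$ as $\beta\to\infty$. Since $J_N\to J_\infty$, the supremum is $J_\infty$.
\end{proof}

The two theorems also determine the exponential rate at which the best current on $N$ sites approaches $J_\infty$:
\[
\frac{q^{N-2}(1-q)}{1-q^N}\;\leqslant\;1-\frac1{J_\infty}\sup_{\beta,E}|J_R|\;\leqslant\;\frac{q^{N-3}(1-q^3)}{1-q^N}.
\]
We do not determine the exact supremum for fixed $N$. It is not always $J_N$, so Theorem \ref{main} is not a consequence of monotonicity in $\beta$. Indeed, $J_3=0$, whereas for $N=3$ the current is non-zero whenever $\beta>0$ and the energies are distinct. To see this, note that $w_i=\kappa_0(u_{i+1}-u_i)$ when $N=3$. If $J_R=0$, then \eqref{key} becomes
\[
\sum_{i=1}^3\arsinh(\kappa_0\sinh t_i)=0,\qquad t_i=\tfrac12\log(u_{i+1}/u_i),\qquad t_1+t_2+t_3=0.
\]
The function $t\mapsto\arsinh(\kappa_0\sinh t)$ is odd and strictly convex on $[0,\infty)$, hence strictly superadditive on $(0,\infty)$. So some $t_i$ vanishes, and then \eqref{flux} gives $E_i=E_{i+1}$.

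Finally, we optimise the coupling. As $a$ runs over $(0,\infty)$, $q$ runs over $(0,1)$, and by \eqref{J}
\[
\frac{d}{dq}\log J_\infty=\frac{1-3q-2q^2}{q(1-q^2)}.
\]
Hence $J_\infty$ is largest at $q=(\sqrt{17}-3)/4$, that is, at $a=(3\sqrt{17}-5)/4$. Over all couplings, sizes, temperatures and energies, the ratchet current therefore has the least upper bound
\[
\sup_{a,N,\beta,E}|J_R|=\frac{71-17\sqrt{17}}{16}.
\]

\end{document}
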